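# The secrecy capacity region of the linear deterministic interference channel with cooperating transmitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohapatra and Murthy gave inner and outer bounds on the symmetric secrecy rate of the symmetric two-user interference channel with rate-limited transmitter cooperation. We determine the entire secrecy capacity region of the linear deterministic model, for four arbitrary link strengths and two arbitrary cooperation rates. In particular, we obtain a closed formula for the symmetric secrecy capacity. The same region approximates the Gaussian secrecy capacity region within a gap independent of the signal-to-noise ratio, provided the direct and cross link exponents have different sums. No exceptional set of channel gains is needed.

## 1. Model and previous work

Throughout, $\{i,j\}=\{1,2\}$. Transmitter $i$ has a uniform message $W_i$ of rate $R_i$ and private randomness, all mutually independent. The transmitters confer over secure noiseless links. For block length $N$, the sequence $V_i$ sent by transmitter $i$ takes at most $2^{NC_i}$ values. Its channel input $X_i$ is a function of its own data and of $V=(V_1,V_2)$.

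Receiver $i$ must decode $W_i$ from $Y_i$ with vanishing error probability, and $I(W_i;Y_j)/N$ must tend to $0$. The capacity region is the closure of the set of achievable rate pairs. Our converse allows an interactive conference before transmission. Our codes use a non-interactive conference, which can be run one block ahead. The results therefore also hold in the causal model of [1].

**Deterministic channel.** An input is a series $X=\sum_{s\ge1}a_sz^{-s}$ over $\mathbb F_2$, and $\lfloor\cdot\rfloor$ denotes the polynomial part. For integers $\nu_{rt}\ge0$,
$$Y_r=\lfloor z^{\nu_{r1}}X_1+z^{\nu_{r2}}X_2\rfloor,\qquad r=1,2.$$
This is the usual shift-matrix model. The symmetric channel of [1] has $\nu_{11}=\nu_{22}=m$, $\nu_{12}=\nu_{21}=n$ and $C_1=C_2=C$.

**Gaussian channel.** Here $Y_r=g_{r1}X_1+g_{r2}X_2+Z_r$, with real gains, unit average input power and standard Gaussian noise.

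The best previous results known to us are the following.

- Mohapatra and Murthy [1] bound the symmetric rate of the symmetric channel. Their bounds meet only for some $(m,n,C)$.
- Without cooperation, Geng, Tandon and Jafar [2] and Chen [3] determine the sum capacity of the symmetric deterministic channel. For asymmetric channels, [3] gives outer bounds, and the sum capacity in a regime where jamming is unnecessary.
- For symmetric Gaussian link exponents and almost all gains, Chen [4] determines the secure sum generalized degrees of freedom (GDoF) without cooperation. He mentions the problem of [1] as open. Chen and Geng [5] determine the GDoF when $R_2=0$. Li and Chen [6] determine how much common randomness removes the secrecy penalty, when messages are not shared.
- Full regions are known for Z-channels, in which one cross link is absent. These include the deterministic region with equal direct links and one-way cooperation [7], and the GDoF region without cooperation [8].
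- Without secrecy, Wang and Tse [9] determine the deterministic region with cooperation, and the Gaussian region within a constant gap.

## 2. Results

For real parameters $\nu_{rt},C_i\ge0$, put
$$\Delta=\nu_{11}+\nu_{22}-\nu_{12}-\nu_{21},\qquad \pi_i=\big(\min\{\nu_{ii}-\nu_{ij},\ \nu_{ji}-\nu_{jj}\}\big)^+,$$
$$n_{rt}=\nu_{rt}-\pi_t,\qquad q_i=\max\{n_{i1},n_{i2}\}.$$
The top $\pi_i$ levels of transmitter $i$ are *public*: both receivers see them without interference. The definitions give
$$\pi_i>0\ \Longrightarrow\ \pi_j=0,\quad n_{1i}=q_1,\quad n_{2i}=q_2. \tag{1}$$
They also give $(n_{11}-n_{12})(n_{22}-n_{21})\ge0$, and hence
$$q_1+q_2=\max\{n_{11}+n_{22},\ n_{12}+n_{21}\}. \tag{2}$$
Replacing $\nu$ by $n$ does not change $\Delta$. Define the nondecreasing thresholds
$$\sigma_{i0}=0,\quad \sigma_{i1}=(n_{ji}-n_{jj})^+,\quad \sigma_{i2}=\big(n_{ji}-(n_{jj}-n_{ij})^+\big)^+,\quad \sigma_{i3}=n_{ji}.$$

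Say that a list of pairs (mass, ceiling) **fits** if, for every $h\ge0$, the total mass with ceiling at most $h$ is at most $h$.

**Definition.** $\mathcal P(\nu,C)$ is the set of rate pairs $R_i=u_i+\sum_{\tau=0}^3x_{i\tau}$, where the ten variables are nonnegative and satisfy, for $i=1,2$,
$$u_i\le C_i+\pi_i,\qquad u_1+u_2+x_{i0}\le C_1+C_2, \tag{3}$$
and the following list $\mathcal L_i$ fits.

| Role at receiver $i$ | Mass | Ceiling |
|---|---|---|
| own symbols, $\tau=0,1,2,3$ | $x_{i\tau}$ | $n_{ii}-\sigma_{i\tau}$ |
| interference, $\tau=0,1,2$ | $x_{j\tau}$ | $n_{ij}-\sigma_{j\tau}$ |
| echo of jamming | $x_{i1}$ | $n_{ij}-(n_{jj}-n_{ji})^+$ |
| shared symbols | $u_i$ | $q_i$ |

It suffices to test $h$ at the positive parts of the ceilings. So $\mathcal P$ is described by at most 22 linear inequalities besides nonnegativity.

**Theorem 1.** If $\Delta\ne0$, the secrecy capacity region of the deterministic channel is $\mathcal P(\nu,C)$. If $\Delta=0$, it is given by $0\le R_i\le(\nu_{ii}-\nu_{ji})^+$. In both cases, linear codes with zero error and perfect secrecy achieve the region.

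**Theorem 2.** The symmetric secrecy capacity of the deterministic channel of [1] is $0$ if $m=n$. Otherwise it equals
$$C_s=\begin{cases}
\min\Big\{m,\ \dfrac{3m-2n+2C}{3},\ \max\{m-n,\tfrac m2\}+C,\ \max\{m-n,\,2n-m\}+2C\Big\},& n<m,\\[3mm]
\min\Big\{n,\ \dfrac{n+2C}{3},\ \dfrac m2+C,\ (2m-n)^++2C\Big\},& n>m.
\end{cases}$$

For example, at $(m,n,C)=(5,3,1)$ the bounds of [1] are $3$ and $11/3$, and the capacity is $7/2$.

**Theorem 3.** For the Gaussian channel, let $\lambda_{rt}=(\log_2|g_{rt}|)^+$ and $\Delta=\lambda_{11}+\lambda_{22}-\lambda_{12}-\lambda_{21}$. If $\Delta\neq0$, the Hausdorff distance between the secrecy capacity region and $\mathcal P(\lambda,C)$ is at most
$$c\Big(1+\frac{\max_{r,t}\lambda_{rt}}{|\Delta|}\Big),$$
where $c$ is an absolute constant.

For instance, let $|g_{rt}|=\Theta(S^{\alpha_{rt}})$ with $\alpha_{rt}\ge0$ and $\alpha_{11}+\alpha_{22}\ne\alpha_{12}+\alpha_{21}$. The gap stays bounded as $S\to\infty$, uniformly in $C_1,C_2$. With $C_i=\beta_i\log_2S$, the secure GDoF region is exactly $\mathcal P(\alpha,\beta)$.

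For the symmetric Gaussian channel of [1], take $m=\frac12\log_2\mathrm{SNR}>0$ and $n=\frac12\log_2\mathrm{INR}\ge0$. The formula of Theorem 2 is then within a constant of capacity for each fixed $n/m\ne1$.

Some dependence of the gap on $\Delta$ is unavoidable. With direct gains $2^m$ and cross gains $2^m+1$, the difference $Y_1-Y_2$ has bounded power, so the secrecy rates are bounded. The formula, however, gives about $m/3$ at $C=0$. We do not determine the Gaussian GDoF when the two exponent sums are equal.

**What is new.** Theorems 1 and 3 cover the whole region of asymmetric channels. To our knowledge they are new even when $C_1=C_2=0$. The converse extracts a feasible point of $\mathcal P$ from an arbitrary code, and a packing lemma shows that every feasible point can be realized.

The signalling ingredients are known. They are cooperative zero-forcing [1, 9], shared random symbols cancelled at one receiver [1, 6], and aligned jamming [2, 10]. Our classes $\tau=1,2,3$ correspond to the common, middle and private signals of [5]. The Gaussian argument uses quantization and layered lattices in the spirit of [11, 12].

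We will use the following stability property. Constants in $O(\cdot)$ are always absolute.

**Lemma 4.** $\mathcal P$ is closed under decreasing the rates and is positively homogeneous in $(\nu,C)$. If nonnegative variables satisfy its constraints up to an additive error $\varepsilon$, then replacing each variable $v$ by $(v-\varepsilon)^+$ gives a feasible point. Changing each parameter by at most $\varepsilon$ moves $\mathcal P$ by $O(\varepsilon)$ in Hausdorff distance.

*Proof.* Homogeneity is clear. Each constraint bounds a nonnegative integer combination of the variables by a nonnegative number, so variables may be decreased. After the replacement, each such combination is either zero or has dropped by at least $\varepsilon$. Finally, a change of parameters moves every ceiling and every right side of (3) by $O(\varepsilon)$. A feasible point therefore remains feasible up to $O(\varepsilon)$. ∎

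## 3. The converse for both channels

Fix a sequence of reliable and secure codes. In this section all entropies are divided by $N$. For the Gaussian channel, set $\nu_{rt}=\lfloor\lambda_{rt}\rfloor$ and $z=2$, and let $\lfloor\cdot\rfloor$ be the ordinary floor.

Write $a\lesssim b$ if $a\le b+o(1)$ in the deterministic case, and if $a\le b+O(1)+o(1)$ in the Gaussian case. Say that $A$ *determines* $B$ if $H(B\mid A)\lesssim0$. For integers $s$ and $h\ge0$, define the length-$N$ sequences
$$X_i^s=\lfloor z^{s+\pi_i}X_i\rfloor,\qquad Y_i^h=\lfloor z^{-h}Y_i\rfloor .$$

### 3.1 Basic facts

- **(F1)** $X_i^s$ is a function of $X_i^{s'}$ for $s\le s'$. Also $H(X_i^0)\lesssim\pi_i$.
- **(F2)** Any two of $Y_i^h,\ X_1^{n_{i1}-h},\ X_2^{n_{i2}-h}$ determine the third. Also $Y_i^h$ is a function of $Y_i^0$, and $H(Y_i^0\mid Y_i^h)\le h$.
- **(F3)** $H(W_i\mid Y_i^0)\lesssim0$ and $I(W_i;Y_j^0,W_j)\lesssim0$.

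In the deterministic case, these follow directly from the channel law, Fano's inequality and secrecy.

In the Gaussian case, recall that an integer sequence with bounded average second moment has entropy $O(1)$ per symbol. Thus $A$ determines an integer sequence $B$ whenever $B$ can be estimated from $A$ with bounded mean square error.

This gives $H(\lfloor X_i\rfloor)=O(1)$, and (F1) follows. For (F2), we have
$$Y_i^h=\sum_{t=1}^2 g_{it}2^{-\nu_{it}}X_t^{n_{it}-h}+(\text{a term of bounded power}).$$
Each coefficient has modulus less than $2$. Its modulus is at least $1$ unless $\nu_{it}=0$, in which case $X_t^{n_{it}-h}$ itself has bounded power. This proves (F2). For (F3), writing $\mathsf h$ for differential entropy,
$$I(W_i;Y_i\mid Y_i^0)\le I(X_1,X_2;Y_i\mid Y_i^0)=\mathsf h(Y_i\mid Y_i^0)-\mathsf h(Z_i)+H(Y_i^0\mid X_1,X_2)\le O(1).$$
Now apply Fano's inequality and secrecy.

**For the rest of this section, $Y_i$ means $Y_i^0$.** Put
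$$P=(X_1^0,X_2^0),\qquad U=(V,P).$$
Each $Y_i$ determines $P$. Indeed, if $\pi_t=0$ then $H(X_t^0)\lesssim0$. If $\pi_t>0$, use (1), (F1), and (F2) with $h=q_i$.

Fixing a conference transcript imposes separate conditions on the two transmitters' data. So these data are independent given $V$, as observed by Willems [13]. Given $V$, fixing $P$ again imposes separate conditions. Therefore
$$(W_1,X_1)\text{ and }(W_2,X_2)\text{ are independent given }V,\text{ and also given }U. \tag{4}$$

### 3.2 Extracting the variables

Define
$$u_i=I(W_i;U),\qquad \varphi_i(s)=H(W_i\mid U,X_i^s),$$
$$\ell_i=I(W_i;Y_j\mid U,W_j),\qquad \gamma_i=H\big(X_j^{n_{ij}}\mid U,W_j,X_j^{n_{jj}-n_{ji}}\big).$$
The function $\varphi_i$ is nonincreasing and equals $R_i-u_i$ for $s\le0$. Put $f_i=\varphi_i(0)-\ell_i\ge0$. We claim that
$$\varphi_i(\sigma_{i3})\lesssim f_i,\qquad f_i\lesssim\varphi_i(\sigma_{i1}),\qquad f_i\lesssim\varphi_i(\sigma_{i2})+\gamma_i. \tag{5}$$

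The first inequality holds because, by (F2) and (4),
$$\ell_i\lesssim I(W_i;X_i^{n_{ji}},X_j^{n_{jj}}\mid U,W_j)=\varphi_i(0)-\varphi_i(n_{ji}).$$
For any $h\ge0$, the same two facts give
$$\varphi_i(0)-\varphi_i(n_{ji}-h)=I(W_i;X_i^{n_{ji}-h}\mid U,W_j)\lesssim\ell_i+H(X_j^{n_{jj}-h}\mid U,W_j,Y_j).$$
For $h=n_{jj}$ the last entropy is zero, which gives the second inequality. For $h=(n_{jj}-n_{ij})^+$ we have $n_{jj}-h\le n_{ij}$. Moreover, $(U,Y_j)$ determines $X_j^{n_{jj}-n_{ji}}$, by (F2) at height $n_{ji}$. The last entropy is then $\lesssim\gamma_i$, which gives the third inequality.

Now set
$$\theta_{i0}=\varphi_i(0),\qquad \theta_{i\tau}=\min\{f_i,\varphi_i(\sigma_{i\tau})\}\quad(\tau=1,2,3),\qquad\theta_{i4}=0,$$
and let $x_{i\tau}=\theta_{i\tau}-\theta_{i,\tau+1}\ge0$. Then $R_i=u_i+\sum_\tau x_{i\tau}$. The definitions and (5) give
$$\sum_{\tau'\ge\tau}x_{i\tau'}\le\varphi_i(\sigma_{i\tau}),\qquad x_{i0}\lesssim\ell_i,\qquad x_{i1}\lesssim\gamma_i,\qquad \varphi_i(n_{ji})\lesssim x_{i3}. \tag{6}$$

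### 3.3 The conference constraints

The transcript $V$ is a function of $V_i$ and transmitter $j$'s own data, and those data are independent of $W_i$. Hence $I(W_i;V)\le H(V_i)\le C_i$. By (4) and (F1), $u_i\lesssim C_i+\pi_i$.

Since each output determines $P$, (F3) gives
$$u_i+\ell_i=I(W_i;U,W_j,Y_j)\lesssim H(U\mid W_j,Y_j)\lesssim H(V\mid P,W_j),$$
$$u_j=I(W_j;P)+I(W_j;V\mid P)\lesssim I(W_j;V\mid P).$$
Adding these and using (6) yields $u_1+u_2+x_{i0}\lesssim H(V\mid P)\le C_1+C_2$.

### 3.4 The lists fit

All ceilings are integers, so fix an integer $h\ge0$. Put
$$G=H\big(X_j^{n_{ij}}\mid U,X_j^{n_{ij}-h}\big).$$
We bound the masses in $\mathcal L_i$ whose ceiling is at most $h$, using (6).

- The own symbols have $\sigma_{i\tau}\ge n_{ii}-h$. Their total mass is at most $\varphi_i(n_{ii}-h)$.
- The interference has $\tau\le2$ and $\sigma_{j\tau}\ge n_{ij}-h$. Its total mass is
$$\lesssim\varphi_j(n_{ij}-h)-\varphi_j(n_{ij})=I\big(W_j;X_j^{n_{ij}}\mid U,X_j^{n_{ij}-h}\big).$$
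- The echo counts only if $n_{ij}-h\le(n_{jj}-n_{ji})^+$. In that case
$$x_{i1}\lesssim\gamma_i\le H\big(X_j^{n_{ij}}\mid U,W_j,X_j^{n_{ij}-h}\big).$$

So interference and echo together have mass $\lesssim G$.

On the other hand, (F2) and (4) give
$$H(Y_i\mid Y_i^h,W_i)\gtrsim H\big(Y_i\mid U,W_i,X_i^{n_{ii}},X_j^{n_{ij}-h}\big)\gtrsim G.$$
Using (F3), we obtain
$$h\ge H(Y_i\mid Y_i^h)\gtrsim H(W_i\mid Y_i^h)+G. \tag{7}$$

If $h<q_i$, the shared symbols do not count. By (F2) and (4),
$$H(W_i\mid Y_i^h)\gtrsim H\big(W_i\mid U,X_i^{n_{ii}-h},X_j^{n_{ij}-h}\big)=\varphi_i(n_{ii}-h).$$
If $h\ge q_i$, then $P$ determines $Y_i^h$, and $Y_j$ determines $P$. By secrecy, $H(W_i\mid Y_i^h)\gtrsim R_i$, which covers all own and shared symbols.

In both cases, (7) shows that the total mass with ceiling at most $h$ is $\lesssim h$.

By Lemma 4, every achievable pair of the deterministic channel lies in $\mathcal P(\nu,C)$. Likewise, every achievable pair of the Gaussian channel lies within $O(1)$ of $\mathcal P(\lambda,C)$.

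## 4. Achievability for the deterministic channel

We work over any prime field $\mathbb F_p$, with rates measured in field symbols. Section 6 needs this generality.

Suppose first that $\Delta=0$. By symmetry, assume $\delta=\nu_{11}-\nu_{21}=\nu_{12}-\nu_{22}\ge0$. Then $Y_2=\lfloor z^{-\delta}Y_1\rfloor$. Receiver 1 can decode $W_2$, so $R_2=0$. Also $NR_1\le H(Y_1\mid Y_2)+o(N)\le N\delta+o(N)$. Transmitter 1 achieves $\delta$ by using the levels that reach only receiver 1, with transmitter 2 silent. This proves Theorem 1 for $\Delta=0$.

From now on $\Delta\ne0$.

### 4.1 A packing lemma

Let $E_h$ be the space of polynomials of degree less than $h$ over a field. Fix an integer $D\ge1$, and let $Tw=\lfloor z^{-D}w\rfloor$.

**Lemma 5.** Suppose that the integer list $(1,h_1),\dots,(1,h_s),(k,H),(k,H-D)$ fits. Then there are $v_l\in E_{h_l}$ and $w_1,\dots,w_k\in E_H$ such that
$$v_1,\dots,v_s,\quad w_1,\dots,w_k,\quad Tw_1,\dots,Tw_k$$
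are linearly independent.

*Proof.* If $k>0$, fitting gives $k\le H-D$ and $2k\le H$. We first choose the $w_l$ so that the span of the $w_l$ and $Tw_l$ has a basis with $2k$ distinct degrees, forming a set $\Lambda$.

If $k\le D$, take $w_l=z^{H-l}$. Then $\Lambda=[H-k,H)\cup[H-D-k,H-D)$.

If $k>D$, consider $T$ on the quotient $E_H/E_{H-2k}$. The monomial basis splits into $D$ chains $e_1\mapsto\dots\mapsto e_r\mapsto0$, each of length at least $2$. In each chain select the $e_l$ with $l$ odd and $l<r$. These vectors and their images give all basis elements except the last element of each chain of odd length.

The number of odd chains is even, so pair them up. For each pair $(e_1,\dots,e_r)$, $(e'_1,\dots,e'_{r'})$, also select $e_{r-1}+e'_{r'}$. Its image is $e_r$, and $e_{r-1}$ is already in the span. The $k$ selected vectors and their images therefore form a basis of the quotient. So we may take $\Lambda=[H-2k,H)$.

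In both cases, for every integer $h'\ge0$ outside $\Lambda$, the number $|\Lambda\cap[0,h')|$ equals the mass of those of the last two list entries whose ceiling is at most $h'$. Let $s(h)=\#\{l:h_l\le h\}$. Given an integer $h\ge0$, let $h'\ge h$ be the least integer outside $\Lambda$. Then
$$s(h)+|\Lambda\cap[0,h)|+(h'-h)\le s(h')+|\Lambda\cap[0,h')|\le h'.$$
Thus at least $s(h)$ degrees in $[0,h)$ lie outside $\Lambda$. Proceeding in increasing order of $h_l$, choose the $v_l\in E_{h_l}$ to be monomials with distinct degrees outside $\Lambda$. Polynomials with distinct degrees are independent. ∎

### 4.2 Reductions

Take a feasible point of $\mathcal P$. By Lemma 4, with arbitrarily small loss we may assume that its variables and $C_1,C_2$ are rational. Splitting coefficients according to their exponent modulo $M$ shows that $M$ uses of channel $\nu$ simulate one use of channel $M\nu$. We may therefore assume that all these numbers are integers.

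Also, $e$ uses over $\mathbb F_p$ simulate one use over $K=\mathbb F_{p^e}$. It suffices to construct a code for one channel use over a large field $K$.

Write each input as $z^{-\pi_i}(P_i+X_i')$, where $P_i\in E_{\pi_i}$ and $X_i'$ has negative degree. By (1), receiver $i$ sees $P_1,P_2$ and, on separate levels,
$$Y_i'=\lfloor z^{n_{i1}}X_1'+z^{n_{i2}}X_2'\rfloor\in E_{q_i}.$$

By (2), the matrix $(z^{n_{rt}-q_r})_{r,t}$ has determinant $\pm(1-z^{-|\Delta|})$. It is therefore invertible over $K[[z^{-1}]]$. Consequently, a symbol known to both transmitters can be **injected** along any chosen vector of $E_{q_i}$ at receiver $i$, with no effect at receiver $j$.

### 4.3 The code

**Conference.** Transmitter $i$ sends $\min\{u_i,C_i\}$ message symbols to transmitter $j$. Uniform random symbols can be shared over either link. By (3), the remaining capacity suffices to share:

- $(u_i-C_i)^+$ random *pads* for each user $i$;
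- a random *key* of $\max\{x_{10},x_{20}\}$ symbols.

**Shared symbols.** The shared message symbols and pads of user $i$ are $u_i$ symbols in total. Inject them at receiver $i$, along vectors to be chosen below. Transmitter $i$ also adds each of its pads to a fresh message symbol and sends the sum in $P_i$. There is room because $(u_i-C_i)^+\le\pi_i$.

**Unshared symbols.** Transmitter $i$ has $x_{i\tau}$ further message symbols of class $\tau$. For each such symbol $a$, it adds $av$ to $X_i'$. Here $v$ is a vector of degree less than $-\sigma_{i\tau}$, chosen separately for each symbol. The symbol arrives along
$$\lfloor z^{n_{ii}}v\rfloor\in E_{n_{ii}-\sigma_{i\tau}}\ \text{ at receiver }i,\qquad \lfloor z^{n_{ji}}v\rfloor\in E_{n_{ji}-\sigma_{i\tau}}\ \text{ at receiver }j.$$
It is protected as follows.

- *Class 0.* Inject a key symbol along $\lfloor z^{n_{ji}}v\rfloor$ at receiver $j$. Different symbols of one user use different key symbols. The two users use the same key.
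- *Classes 1 and 2.* Transmitter $j$ draws a fresh uniform symbol $b$ and adds $bz^{n_{ji}-n_{jj}}v$ to $X_j'$. This has negative degree because $\sigma_{i\tau}\ge n_{ji}-n_{jj}$. Receiver $j$ sees only $a+b$.
- *Class 3.* The symbol does not reach receiver $j$.

A jamming symbol $b$ has an echo at receiver $i$ along $\lfloor z^{n_{ii}-\Delta}v\rfloor$. For class 1, this vector has degree less than
$$n_{ii}-\Delta-\sigma_{i1}=n_{ij}-(n_{jj}-n_{ji})^+.$$
Class 2 has no echo. Indeed, if $n_{jj}\ge n_{ij}$, then $\sigma_{i2}\ge n_{ii}-\Delta$. Otherwise $x_{i2}$ has ceiling $0$ in $\mathcal L_j$, so the class is empty.

**Decoding.** The vectors arriving in $Y_i'$ are exactly those counted by $\mathcal L_i$. Each class 1 symbol of user $i$ contributes a pair $w,Tw$, with $D=|\Delta|$ and $w$ arbitrary below the larger of its two ceilings. Every other vector can be chosen freely and separately below its ceiling.

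By Lemma 5, some choice makes all vectors at receiver $i$ independent. So some maximal minor at receiver $i$ is a nonzero polynomial over $\mathbb F_p$ in the coefficients of the chosen vectors. The product of the two receivers' minors is also a nonzero polynomial. Over a large enough $K$, it is nonzero at some point.

With this choice, each receiver recovers the coefficient of every arriving vector. It then removes its pads from the public symbols. Receiver $i$ thus obtains $u_i+\sum_\tau x_{i\tau}$ message symbols without error.

**Secrecy.** Every message symbol of user $i$ that affects receiver $j$ does so only through its sum with a pad, a key symbol or a jamming symbol. These masks are distinct, independent and uniform, and none appears elsewhere in receiver $j$'s observation. In particular, the second use of the key is injected only at receiver $i$. Hence $I(W_i;Y_j,W_j)=0$.

Together with Section 3, this proves Theorem 1. ∎

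## 5. Proof of Theorem 2

The case $m=n$ is the case $\Delta=0$ of Theorem 1. For real $m\ne n$, we compute the largest $R$ with $(R,R)\in\mathcal P$. By symmetry and convexity, both users may be given the same variables $u,x_0,\dots,x_3$. Here $\pi_1=\pi_2=0$, so (3) becomes $2u+x_0\le2C$.

**Case $n>m$.** The masses $x_2,x_3$ have negative ceilings and vanish. The list is
$$(x_1,\,2m-n),\quad (x_0+x_1,\,m),\quad (u+x_0+x_1,\,n).$$
Put $a=0$, $A=(2m-n)^+$ and $B=m$.

**Case $n<m$.** The interference entry of $x_2$ has ceiling $\min\{n,m-n\}$, and $x_3$ has ceiling $m-n$. Moving the mass $x_2$ into $x_3$ therefore preserves feasibility, so take $x_2=0$. The list is
$$(x_3,\,m-n),\quad (x_1,\,2n-m),\quad (x_0+x_1,\,n),\quad (u+x_0+x_1,\,m).$$
Put $a=m-n$, $A=(3n-2m)^+$ and $B=(2n-m)^+$.

In both cases $R=u+x_0+x_1+x_3$, and fitting implies
$$x_3\le a,\qquad x_3+x_1\le a+A,\qquad x_3+x_0+2x_1\le a+B,\qquad R+x_0+2x_1\le a+n. \tag{8}$$
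When $x_3=a$, these inequalities are also sufficient for fitting.

From (8) we get $R\le a+n$ and $R\le a+A+2C$, as well as
$$2R=(2u+x_0)+(x_3+x_0+2x_1)+x_3\le2C+2a+B,$$
$$3R=(2u+x_0)+(R+x_0+2x_1)+2x_3\le2C+3a+n.$$
Thus $R\le a+t$, where
$$t=\min\Big\{n,\ \frac{n+2C}3,\ \frac B2+C,\ A+2C\Big\}.$$

To attain this value, take
$$x_3=a,\qquad u=\max\{0,\ t-B,\ 2t-n\},\qquad x_1=(t+u-2C)^+,\qquad x_0=t-u-x_1.$$
Adding $t\le n$ and $3t\le n+2C$ gives $2t-n\le C$. It follows that $u\le\min\{t,C\}$. Hence $x_0=\min\{t-u,\ 2C-2u\}\ge0$, and the conference constraint holds. The definitions of $t$ and $u$ also give
$$x_1\le A,\qquad x_0+2x_1=\max\{t-u,\ 2t-2C\}\le\min\{B,\ n-t\}.$$
So (8) holds with $R=a+t$, which is the stated formula. ∎

## 6. Proof of Theorem 3

Section 3 gives the converse. For achievability we simulate a deterministic channel and then remove the remaining leakage with a wiretap code.

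Put $L=1+\max\lambda_{rt}/|\Delta|$. Every point of $\mathcal P$ has $R_i\le q_i\le\max\lambda_{rt}$. If $|\Delta|<20$, this is at most $20L$ and there is nothing to prove. Assume $|\Delta|\ge20$.

Let $\tilde g_{rt}=g_{rt}$ if $|g_{rt}|\ge1$, and $\tilde g_{rt}=1$ otherwise. Put
$$\xi_t=\tilde g_{1t}X_t,\qquad \rho=\frac{\tilde g_{11}\tilde g_{22}}{\tilde g_{12}\tilde g_{21}},\qquad b=\lambda_{11}-\lambda_{21}.$$
Then $|\rho|=2^\Delta$, and the noiseless outputs for the gains $\tilde g$ are
$$\tilde Y_1=\xi_1+\xi_2,\qquad \tilde Y_2=\pm2^{-b}(\xi_1+\rho\,\xi_2).$$
Our inputs will satisfy $|X_t|\le1$ in every coordinate, so $Y_r-\tilde Y_r$ has bounded power.

### 6.1 Layers

Cut the real line into cells at the points $\{0,b,\lambda_{11},\lambda_{12}\}+\Delta\mathbb Z$. There are at most four cells per period. Call a cell $I=[e,e+w]$ *active* if $w>4$. Fix an odd prime $p\ge2^{|\Delta|}$ and an integer $J\ge\log_2p$.

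For each active cell, choose a linear code $\mathcal C_I\subset\mathbb F_p^J$ of dimension
$$\kappa_I=\lfloor J(w-4)/\log_2p\rfloor$$
such that the lattice $\{v/p:v\in\mathbb Z^J,\ v\bmod p\in\mathcal C_I\}$ has minimum $\ell_\infty$ distance greater than $6\cdot2^{-w}$.

Such a code exists by a union bound. There are at most $(13p2^{-w})^J$ nonzero integer vectors of norm at most $6p2^{-w}$, and all are nonzero modulo $p$. Each lies in a uniformly random code with probability at most $p^{\kappa_I-J}$. The total probability is at most $(13/16)^J<1$.

Use the same code and basis for $I$ and $I+\Delta$. Choose real amplitudes with $|A_I|=2^{e+w}$ and $A_{I+\Delta}=\rho A_I$.

Transmitter 1 uses the active cells in $[\min\{0,b\},\lambda_{11}]$. Transmitter 2 uses those in $[\min\{0,b-\Delta\},\lambda_{12}]$. Over $J$ channel uses they send
$$\xi_t=\sum_IA_Ic_{t,I},$$
where $c_{t,I}\in(-\frac12,\frac12)^J$ is the centered representative of a codeword, divided by $p$. For unused cells put $c_{t,I}=0$. Successive active amplitudes decrease by a factor of at least $16$, so $|X_t|\le\frac12\cdot\frac{16}{15}<1$.

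The coefficient of $A_I$ is $c_{1,I}+c_{2,I}$ at receiver 1 and, after rescaling, $c_{1,I}+c_{2,I-\Delta}$ at receiver 2. Call a cell *visible* at receiver 1 if it lies above $0$, and at receiver 2 if it lies above $b$. Let $S_r$ collect the sums in the cells visible at receiver $r$. Let $D_r$ be their reductions modulo $1$, that is, the corresponding sums of codewords over $\mathbb F_p$.

### 6.2 The simulated channel

List the information symbols of the codewords from the highest cell downward. The map from these symbols to $(D_1,D_2)$ is a deterministic channel over $\mathbb F_p$. Its parameters $\nu'_{11},\nu'_{12},\nu'_{21},\nu'_{22}$ are the sums of $\kappa_I$ over the active cells in
$$[0,\lambda_{11}],\qquad[0,\lambda_{12}],\qquad[b,\lambda_{11}],\qquad[b,\lambda_{12}+\Delta],$$
respectively. These intervals have lengths $\lambda_{rt}$ and contain $O(L)$ cells. Hence
$$\frac{\log_2p}{J}\,\nu'_{rt}=\lambda_{rt}+O(L). \tag{9}$$
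Moreover, $|\nu'_{11}+\nu'_{22}-\nu'_{12}-\nu'_{21}|$ is the sum of $\kappa_I$ over one period. It is positive because some cell has width at least $5$.

Fix $(R_1,R_2)\in\mathcal P(\lambda,C)$. By (9), Lemma 4 and Section 4, the simulated channel has a zero-error, perfectly secret code of finite length that respects the conference rates. Its messages $M_i$ have rates at least $R_i-O(L)$ bits per real channel use.

Run this code on the Gaussian channel. Per real channel use, the following three estimates hold.

1. **$H(S_r\mid Y_r)=O(1)$.** Since $H(\lfloor\tilde Y_r\rfloor\mid Y_r)=O(1)$, it suffices to recover $S_r$ from $\lfloor\tilde Y_r\rfloor$. Rescale at receiver 2 and work downward through the visible cells, subtracting each decoded sum. At cell $[e,e+w]$, the lower cells contribute at most $\frac{16}{15}2^e$ per coordinate, and rounding contributes at most $2^e$. After division by $A_I$, the error is less than $3\cdot2^{-w}$. The minimum distance of the lattice then determines the sum.

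2. **$H(S_r\mid D_r)=O(L)$.** Only $O(L)$ visible cells are used. Each coordinate of a sum lies in $(-1,1)$, so it has at most two possible values given its residue.

3. **$I(X_1,X_2;Y_r\mid S_r)=O(1)$.** The output is a function of $S_r$, plus a bounded term, plus unit Gaussian noise.

Since $M_i$ is a function of $D_i$, it follows that
$$I(M_i;Y_i)\ge R_i-O(L),$$
$$I(M_i;Y_j,M_j)\le I(M_i;D_j,M_j)+H(S_j\mid D_j)+I(X_1,X_2;Y_j\mid S_j)=O(L).$$

### 6.3 Removing the leakage

We use the wiretap coding theorem [14], in its form for general output alphabets [15]. For a memoryless channel with finite input $A$, legitimate output $B$ and eavesdropper output $E$, every rate below $I(A;B)-I(A;E)$ is achievable with vanishing error probability and vanishing leakage rate.

Repeat the inner code with fresh randomness. Identify its message sets with cyclic groups, and set $M_i=A_i+Q_i$ with independent, uniform, public dithers $Q_i$. The sequence of $M_j$ is then i.i.d. uniform, whatever outer code user $j$ employs.

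User $i$ therefore faces a memoryless wiretap channel with input $A_i$, legitimate output $(Y_i,Q_i)$ and eavesdropper output $(Y_j,M_j,Q_i)$. Revealing $Q_j$ as well adds no information about $W_i$ once $M_j$ is given. With $A_i$ uniform, both users simultaneously achieve every rate below
$$I(M_i;Y_i)-I(M_i;Y_j,M_j)\ge R_i-O(L).$$

Averaged over the dithers, the sum of the two error probabilities and the two leakage rates tends to zero. Fix dither sequences for which this sum is at most its average. The power and conference constraints hold for every such choice. This proves Theorem 3. ∎
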